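# The sharp Lipschitz bound for the heat semigroup on diamond fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso Ruiz proved that the heat semigroup on a regular diamond fractal maps bounded functions to Lipschitz functions with norm $O(t^{-1/2}|\log t|)$, and asked whether this is optimal. We show that it is not. On every generalized diamond fractal, with no condition on the parameters, the norm is at most $2/\sqrt{\pi t}$, and it is asymptotic to $2/\sqrt{\pi t}$ as $t\to0$. With a larger absolute constant, the bound extends to arbitrary gluing patterns, including Laakso spaces, and to all $L^p$ norms. We also bound the Riesz transform on diamond fractals for all $1<p<\infty$, uniformly in the parameters.

## 1. Setting and results

### The spaces

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. For $\ell\ge1$ fix an integer $n_\ell\ge2$ and a finite nonempty set $Z_\ell\subset\mathbb T$. Put
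$$W_i=\prod_{\ell\le i}\{1,\dots,n_\ell\},\qquad W=\prod_{\ell\ge1}\{1,\dots,n_\ell\},\qquad N_i=n_1\cdots n_i,\quad N_0=1.$$
The metric graph $F_i$ is obtained from $\mathbb T\times W_i$ by identifying $(\theta,w)$ and $(\theta,w')$ whenever $\theta\in Z_\ell$ for every $\ell$ with $w_\ell\ne w'_\ell$. Let $d_i$ be its path metric.

Let $F$ be the inverse limit of the $F_i$. Give it the metric $d=\lim d_i$ (an increasing limit) and the measure $\mu=d\theta\otimes\nu$, where $\nu$ is the uniform product probability on $W$. We call $F$ a *Laakso-type space*; the construction goes back to Laakso [La] and Barlow–Evans [BE]. We identify $L^p(F)$ with $L^p(\mathbb T\times W)$. All functions are real.

The *generalized diamond fractals* of [AR1, AR2] are the case
$$Z_\ell=L_\ell\mathbb Z/2\pi\mathbb Z,\qquad L_\ell=\pi/J_\ell,\qquad J_\ell=j_1\cdots j_\ell,$$
with integers $j_\ell\ge2$. A diamond fractal is *regular* if $j_\ell$ and $n_\ell$ are constant.

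Write $\partial=\partial/\partial\theta$, and let $A_\ell$ denote averaging over $w_\ell$. The heat semigroup $P_t=e^{t\Delta}$ is associated with the closed form $\int|\partial f|^2d\mu$ on
$$\mathcal F=\{f\in H^1(\mathbb T;L^2(W)):\ A_\ell f(z,\cdot)=f(z,\cdot)\text{ for all }\ell\ge1,\ z\in Z_\ell\}.$$
On diamonds it is the semigroup of [AR1, AR2]; see (4) below. We write $\operatorname{Lip}(g)$ for the least Lipschitz constant of a version of $g$. On diamonds $\mu$ has full support, so a continuous version is unique.

### Previous results

The weak Bakry–Émery estimate is the inequality $\operatorname{Lip}(P_tf)\le Ct^{-1/2}\|f\|_\infty$. It underlies the theory of BV functions in [ABC]. On doubling Dirichlet spaces it has several equivalent forms [CJKS], including the Li–Yau inequality [BY]. Diamond fractals are not doubling, so these results do not apply to them.

To my knowledge, the best previous bound on diamonds is that of Alonso Ruiz [AR2, Theorem 5.1]. Under a growth assumption on $(j_\ell)$ and $(n_\ell)$, she proved
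$$\operatorname{Lip}(P_tf)\le C\,\frac{1+\ell_t^*}{\sqrt t}\,\|f\|_\infty,\qquad \ell_t^*=\min\{\ell\ge1:J_\ell^{-2}\le t\}.\tag{1}$$
The factor $\ell_t^*$ tends to infinity as $t\to0$. In the regular case it is of order $|\log t|$ [AR2, Theorem 5.6]. The optimality of this time dependence is posed as an open question at the beginning of Section 5 of [AR2].

### New results

Let
$$\Lambda(t)=\sup\{\operatorname{Lip}(P_tf):0\le f\le1\}.$$
Since $P_t1=1$, the best constant $C(t)$ in $\operatorname{Lip}(P_tf)\le C(t)\|f\|_\infty$ is $2\Lambda(t)$. For $L>0$ define
$$S_L(t)=\frac4L\sum_{m\ge1\text{ odd}}e^{-m^2\pi^2t/L^2}=\frac1{\sqrt{\pi t}}\sum_{m\in\mathbb Z}(-1)^me^{-m^2L^2/4t}.\tag{2}$$
The two series agree by Poisson summation.

**Theorem 1.** *On every generalized diamond fractal, for all $t>0$,*
$$\max\Big\{\tfrac12S_\pi(t),\ \sup_{k\ge1}\big(1-N_k^{-1}\big)S_{L_k}(t)\Big\}\le\Lambda(t)\le\tfrac12\big(S_\pi(t)+S_{2L_1}(t)\big)\le S_\pi(t)\le\frac1{\sqrt{\pi t}}.$$
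*In particular,*
$$|P_tf(x)-P_tf(y)|\le\frac{2}{\sqrt{\pi t}}\,d(x,y)\,\|f\|_\infty,\qquad\text{and}\qquad\lim_{t\to0}\sqrt{\pi t}\,\Lambda(t)=1.$$

Thus both the factor $\ell_t^*$ and the growth assumption in (1) can be removed, and $2/\sqrt\pi$ is the best constant on each individual diamond fractal. The theorem also determines $\Lambda(t)$ within a factor $2$ at all times.

The order $t^{-1/2}$ holds for any gluing pattern. For $0\le\gamma\le1$ put $[f]_\gamma=\sup_{x\ne y}|f(x)-f(y)|/d(x,y)^\gamma$.

**Theorem 2.** *There is an absolute constant $C$ such that on every Laakso-type space, for all $t>0$:*

*(a) $\|\partial P_tf\|_p\le Ct^{-1/2}\|f\|_p$ for $1\le p\le\infty$ and $f\in L^2\cap L^p$;*

*(b) $\operatorname{Lip}(P_tf)\le Ct^{-(1-\gamma)/2}[f]_\gamma$ for $0\le\gamma\le1$ and bounded Borel $f$.*

In (b), the case $\gamma=0$ is the weak Bakry–Émery estimate, and $\gamma=1$ gives $\operatorname{Lip}(P_tf)\le C\operatorname{Lip}(f)$.

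**Theorem 3.** *For $1<p<\infty$ there is a constant $C_p$, depending only on $p$, such that on every generalized diamond fractal*
$$C_p^{-1}\|(-\Delta)^{1/2}f\|_p\le\|\partial f\|_p\le C_p\|(-\Delta)^{1/2}f\|_p,\qquad f\in\mathcal F.$$

For $p\le2$, Riesz transform bounds have recently been proved for a general class of Dirichlet spaces [CJLL]. The novelty claimed in Theorem 3 is therefore the upper bound for $p>2$ and its dual. The criteria for $p>2$ in [CJKS] assume doubling. The recent criterion on manifolds in [CDLY] avoids doubling, but its proof uses the pointwise inequality $t|\nabla P_tf|^2\le CP_t(f^2)$. That inequality fails on every diamond fractal (Remark 6).

## 2. A formula for the semigroup

Throughout, Brownian motion has generator $d^2/d\theta^2$. Let $E_i$ denote averaging over all $w_\ell$ with $\ell>i$. Put $D_0=E_0$ and $D_\ell=E_\ell-E_{\ell-1}$. For finite $Z\subset\mathbb T$, let $Q_t^Z$ be the semigroup of Brownian motion on $\mathbb T$ killed on $Z$. It acts in the variable $\theta$.

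For a finite set $U$ of positive integers put
$$\Pi_U=\prod_{\ell\in U}(1-A_\ell)\prod_{\ell\notin U}A_\ell,\qquad Z_U=\bigcup_{\ell\in U}Z_\ell.$$
The $\Pi_U$ are mutually orthogonal projections. They sum to the identity and commute with $\partial$. A function $f\in H^1(\mathbb T;L^2(W))$ lies in $\mathcal F$ exactly when each $\Pi_Uf$ vanishes on $Z_U$. So the form is an orthogonal sum of one-dimensional forms with Dirichlet conditions, and
$$P_t=\sum_UQ_t^{Z_U}\Pi_U.\tag{3}$$
In particular $P_t$ commutes with each $E_i$.

On a diamond fractal the sets $Z_\ell$ increase, so (3) becomes
$$P_t=\sum_{\ell\ge0}Q_t^\ell D_\ell,\qquad Q_t^0=Q_t^\emptyset,\quad Q_t^\ell=Q_t^{Z_\ell}\ \ (\ell\ge1).\tag{4}$$
This is the operator form of the heat kernel formula of [AR1].

Now let $f$ be a bounded Borel function on $\mathbb T\times W_i$, and write $A_H=\prod_{\ell\in H}A_\ell$. Since $\sum_{U\cap H=\emptyset}\Pi_U=A_H$, formula (3) gives
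$$P_tf(\theta,w)=\mathbb E_\theta\big[(A_{H(B)}f)(B_t,w)\big],\qquad H(B)=\{\ell\le i:\ B[0,t]\cap Z_\ell\neq\emptyset\},\tag{5}$$
where $B$ is Brownian motion on $\mathbb T$. This is the description of the diffusion in [BE]: the label $w_\ell$ is resampled when $B$ visits $Z_\ell$.

For such $f$ the sum (3) is finite. Hence the right side of (5) is continuous in $\theta$, and smooth up to the endpoints on each component of $\mathbb T\setminus(Z_1\cup\dots\cup Z_i)$. It does not depend on $w_\ell$ when $\theta\in Z_\ell$. It is therefore a continuous function on $F_i$, and its $d_i$-Lipschitz constant is the supremum of $|\partial P_tf|$ over the open edges.

**Lemma 4.** *For bounded Borel $f$ on $F$,*
$$\|\partial P_tf\|_\infty\le\operatorname{Lip}(P_tf)\le\sup_{i\ge1}\|\partial P_tE_if\|_\infty.$$

*Proof.* Each map $\theta\mapsto(\theta,w)$ is $1$-Lipschitz into $F$, which gives the first inequality.

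Let $K$ be the supremum on the right. Since $d_i\le d$, the functions $P_tE_if$ given by (5) are uniformly bounded and $K$-Lipschitz on $F$. So their pointwise upper limit is $K$-Lipschitz. By martingale convergence, $P_tE_if=E_iP_tf\to P_tf$ almost everywhere. ∎

## 3. Proof of Theorem 1

We use the mirror coupling, a classical tool for gradient estimates [LR, Cr]. In view of (5), it is not enough that the two paths on $\mathbb T$ meet. They must also have visited the same sets $Z_\ell$ by time $t$. We bound the probability of a mismatch by a sum that telescopes over the levels.

### 3.1. A one-dimensional estimate

Let $X$ be Brownian motion on $\mathbb R$ started at $\varepsilon>0$, and let $\tau_I$ be its exit time from an interval $I$. The sine expansion of the survival probability gives
$$S_L(t)=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}\,\mathbb P_\varepsilon(\tau_{(0,L)}>t).\tag{6}$$
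Hence $S_L(t)$ is nondecreasing in $L$. Comparison with $\mathbb P_\varepsilon(\tau_{(0,\infty)}>t)=\operatorname{erf}(\varepsilon/2\sqrt t)$ gives $S_L(t)\le(\pi t)^{-1/2}$. Since $2L_1\le\pi$, this proves the last two inequalities in the first display of Theorem 1.

For $\lambda>0$ write $\widehat\varphi(\lambda)=\int_0^\infty e^{-\lambda^2t}\varphi(t)\,dt$. From (2) and the partial fraction expansion of $\tanh$,
$$\widehat S_L(\lambda)=\lambda^{-1}\tanh(\lambda L/2).$$

For $\varepsilon<\pi$ put $\zeta=\tau_{(0,\pi)}$ and $M=\max_{s\le\zeta}X_s$.

**Lemma 5.** *Let $0<a\le b<\pi$, and let*
$$G=\{\zeta\le t,\ \ a\le M<b,\ \ X_s\in(-a,b)\text{ for all }s\in[\zeta,t]\}.$$
*Then for every $t>0$,*
$$\lim_{\varepsilon\downarrow0}\varepsilon^{-1}\mathbb P_\varepsilon(G)\le S_{2b}(t)-S_{2a}(t).$$
*The same holds with $(-a,b)$ replaced by $(-b,a)$.*

*Proof.* On $\{M<b\}$ we have $X_\zeta=0$. The last assertion therefore follows from the strong Markov property and symmetry. The case $a=b$ is trivial, so assume $a<b$ and $\varepsilon<\min(a,b-a)$.

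For $\varepsilon<c<\pi$, the two-sided exit formula reads
$$\mathbb E_\varepsilon[e^{-\lambda^2\zeta};M<c]=\frac{\sinh\lambda(c-\varepsilon)}{\sinh\lambda c}=\cosh\lambda\varepsilon-\sinh\lambda\varepsilon\,\coth\lambda c.$$
Consequently
$$\mathbb E_\varepsilon[e^{-\lambda^2\zeta};a\le M<b]=\sinh\lambda\varepsilon\;\frac{\sinh\lambda(b-a)}{\sinh\lambda a\,\sinh\lambda b}.\tag{7}$$
The same exit formula gives
$$\begin{aligned}\int_0^\infty e^{-\lambda^2s}\,\mathbb P_0(\tau_{(-a,b)}>s)\,ds&=\frac1{\lambda^2}\Big(1-\frac{\sinh\lambda a+\sinh\lambda b}{\sinh\lambda(a+b)}\Big)\\&=\frac{\sinh\lambda a\,\sinh\lambda b}{\lambda\,\sinh\lambda(a+b)}\,\big(\widehat S_a+\widehat S_b\big).\end{aligned}\tag{8}$$
The second line uses the addition formula for $\sinh$ and $\cosh x-1=\sinh x\tanh(x/2)$.

By the strong Markov property at $\zeta$, the Laplace transform of $t\mapsto\mathbb P_\varepsilon(G)$ is the product of (7) and (8). This product is
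$$\frac{\sinh\lambda\varepsilon}{\lambda}\,\frac{\sinh\lambda(b-a)}{\sinh\lambda(a+b)}\big(\widehat S_a+\widehat S_b\big)=\frac12\int_{-\varepsilon}^{\varepsilon}\frac{\sinh\lambda(b-a+r)}{\sinh\lambda(a+b)}\,dr\;\big(\widehat S_a+\widehat S_b\big).\tag{9}$$

For $0<c<a+b$, let $h_c\ge0$ be the density of the exit time from $(0,a+b)$, started at $c$ and restricted to exit at $a+b$. Then
$$\widehat h_c(\lambda)=\frac{\sinh\lambda c}{\sinh\lambda(a+b)}.$$
By the method of images, $h_c(s)$ is jointly continuous in $(c,s)\in(0,a+b)\times[0,\infty)$. Inverting (9), with $*$ denoting convolution in time, we get
$$\mathbb P_\varepsilon(G)=\frac12\int_{-\varepsilon}^\varepsilon\big(h_{b-a+r}*(S_a+S_b)\big)(t)\,dr.$$
This holds for every $t>0$, since both sides are right-continuous in $t$. By the monotonicity of $S_L$ in $L$,
$$\lim_{\varepsilon\downarrow0}\varepsilon^{-1}\mathbb P_\varepsilon(G)=\big(h_{b-a}*(S_a+S_b)\big)(t)\le\big(h_{b-a}*(S_{2a}+S_{2b})\big)(t).$$
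The last function is continuous for $t>0$, and its Laplace transform is
$$\frac{\sinh\lambda(b-a)}{\sinh\lambda(a+b)}\cdot\frac{\tanh\lambda a+\tanh\lambda b}{\lambda}=\frac{\tanh\lambda b-\tanh\lambda a}{\lambda}.$$
So it equals $S_{2b}(t)-S_{2a}(t)$. ∎

### 3.2. The upper bound

By Lemma 4 we may assume that $0\le f\le1$ is a function on $\mathbb T\times W_i$. Fix $w\in W_i$ and put $u=P_tf(\cdot,w)$. Fix $\theta\notin Z_i$. We must show that
$$2|u'(\theta)|\le S_\pi(t)+S_{2L_1}(t).\tag{10}$$

For $1\le\ell\le i$, let $I_\ell$ be the component of $\mathbb T\setminus Z_\ell$ containing $\theta$. Let $a_\ell\le b_\ell$ be the distances from $\theta$ to its two endpoints. Then $a_\ell+b_\ell=L_\ell\le\pi/2$.

**Step 1: the coupling.** Take $0<\varepsilon<a_i$, and let $X,\zeta,M$ be as above. Define paths on $\mathbb T$ by
$$B_s^+=\theta+X_s,\qquad B_s^-=\begin{cases}\theta-X_s,&s\le\zeta,\\ B_s^+,&s\ge\zeta.\end{cases}$$
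This is consistent because $X_\zeta\in\{0,\pi\}$. By the strong Markov property, $B^\pm$ are Brownian motions started at $\theta\pm\varepsilon$. By (5),
$$|u(\theta+\varepsilon)-u(\theta-\varepsilon)|\le\mathbb P_\varepsilon(\zeta>t)+\mathbb P_\varepsilon\big(\zeta\le t,\ H(B^+)\ne H(B^-)\big).\tag{11}$$

Suppose that $\zeta\le t$ and that exactly one of the two paths visits $Z_\ell$ by time $t$. Then their common part on $[\zeta,t]$ avoids $Z_\ell$, and exactly one of them visits $Z_\ell$ before $\zeta$.

If $M<a_\ell$, neither path visits $Z_\ell$ before $\zeta$. If $M\ge b_\ell$, both do, because $\varepsilon<a_\ell$. Hence $a_\ell\le M<b_\ell$, and in particular $B^\pm_\zeta=\theta$. The last event in (11) is therefore contained in $\bigcup_{\ell\le i}G_\ell$, where
$$G_\ell=\{\zeta\le t,\ \ a_\ell\le M<b_\ell,\ \ B^+[\zeta,t]\subset I_\ell\}.$$

**Step 2: selecting levels.** We claim that for $k<\ell$,
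$$\text{either}\quad a_k=a_\ell\quad\text{or}\quad a_k\ge b_\ell.\tag{12}$$
Since $Z_\ell$ is equally spaced, every point of $Z_\ell$ is at distance either exactly $a_\ell$ or at least $b_\ell$ from $\theta$. A point of $Z_k$ nearest to $\theta$ belongs to $Z_\ell$, and (12) follows.

If $a_k=a_\ell$, then $b_k\ge b_\ell$ and $I_k\supset I_\ell$, so $G_\ell\subset G_k$. Let
$$\mathcal K=\{1\le\ell\le i:\ a_k\ne a_\ell\text{ for all }1\le k<\ell\}.$$
Then $\bigcup_{\ell\le i}G_\ell=\bigcup_{\ell\in\mathcal K}G_\ell$. By (12), the intervals $[a_\ell,b_\ell)$ with $\ell\in\mathcal K$ are pairwise disjoint subsets of $(0,L_1)$.

**Step 3: summation.** Divide (11) by $\varepsilon$ and let $\varepsilon\downarrow0$. By (6) and Lemma 5,
$$2|u'(\theta)|\le S_\pi(t)+\sum_{\ell\in\mathcal K}\big(S_{2b_\ell}(t)-S_{2a_\ell}(t)\big).$$
The terms of the sum are increments of the nonnegative nondecreasing function $r\mapsto S_{2r}(t)$ over disjoint subintervals of $(0,L_1)$. So the sum is at most $S_{2L_1}(t)$, which proves (10).

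### 3.3. The lower bounds

First take $f=\mathbf 1_{(0,\pi)}(\theta)$. By reflection, for $0\le\theta\le\pi$,
$$P_tf(\theta,w)=\tfrac12+\tfrac12\mathbb P_\theta(\tau_{(0,\pi)}>t).$$
By (6) and Lemma 4, $\Lambda(t)\ge\frac12S_\pi(t)$.

Next fix $k\ge1$, let $I=(0,L_k)$, and take
$$f(\theta,w)=\mathbf 1_I(\theta)\,\mathbf 1\{w_1=\dots=w_k=1\}.\tag{13}$$
Let $w_1=\dots=w_k=1$. Then $E_\ell f(\cdot,w)=(N_\ell/N_k)\mathbf 1_I$ for $\ell\le k$, and $D_\ell f=0$ for $\ell>k$. By (4),
$$u:=P_tf(\cdot,w)=\frac1{N_k}Q_t^0\mathbf 1_I+\sum_{\ell=1}^k\frac{N_\ell-N_{\ell-1}}{N_k}\,Q_t^\ell\mathbf 1_I.\tag{14}$$

If $q_t$ is the heat kernel of the circle, then $(Q_t^0\mathbf 1_I)'(0)=q_t(0)-q_t(L_k)\ge0$.

For $1\le\ell\le k$ we have $Q_t^\ell\mathbf 1_I\ge Q_t^k\mathbf 1_I$, because $Z_\ell\subset Z_k$. Both functions vanish at $0$. By (6), the right derivative of $Q_t^\ell\mathbf 1_I$ at $0$ is at least $S_{L_k}(t)$. Therefore
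$$\Lambda(t)\ge u'(0+)\ge(1-N_k^{-1})S_{L_k}(t).$$

Finally, $\sqrt{\pi t}\,S_{L_k}(t)\to1$ as $t\to0$ by (2). So $\liminf_{t\to0}\sqrt{\pi t}\,\Lambda(t)\ge1-N_k^{-1}$ for every $k$. Letting $k\to\infty$ completes the proof of Theorem 1. ∎

**Remark 6 (there is no pointwise version).** On no diamond fractal, and for no $1\le q<\infty$, does
$$\sqrt t\,|\partial P_tf|\le C\,(P_t|f|^q)^{1/q}\quad\text{a.e.}$$
hold for all bounded $f$ and all small $t$. Indeed, take $f$ as in (13), so that $|f|^q=f$. By (14), $u(0)\le1/N_k$, while $\sqrt{\pi t}\,u'(0+)\ge1/4$ for small $t$. The inequality would force $C\ge N_k^{1/q}/(4\sqrt\pi)$ for every $k$.

**Remark 7 (unbounded heat kernels).** By (4), $J_\ell^2$ is an eigenvalue of $-\Delta$ of multiplicity at least $N_\ell-N_{\ell-1}$. If $n_\ell=2^{J_\ell^3}$, for example, then no $P_t$ is Hilbert–Schmidt. So Theorem 1 covers diamonds whose heat kernel is not bounded at any time.

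## 4. Proof of Theorem 2

The integrand in (5) depends on the Brownian path only through its minimum, maximum and endpoint. We show that the joint density of these three variables has bounded variation under simultaneous translation.

Let $\rho_t(V)$, with $V=(\alpha,\beta,\eta)$, be the joint density of the minimum, maximum and endpoint of Brownian motion on $[0,t]$ started at $0\in\mathbb R$. Write $r=\beta-\alpha$ and $\mathbf e=(1,1,1)$.

**Lemma 8.** *There is an absolute constant $\kappa$ such that for all $h\in\mathbb R$,*
$$\int\Big(1+\frac r{\sqrt t}\Big)\,\big|\rho_t(V-h\mathbf e)-\rho_t(V)\big|\,dV\le\kappa\,\frac{|h|}{\sqrt t}.$$

*Proof.* By scaling, take $t=1$. Use the coordinates $r$, $x=-\alpha$, $y=\eta-\alpha$. This change of variables preserves Lebesgue measure, and the law is carried by $\{0<x,y<r\}$.

Let $g(z)=(4\pi)^{-1/2}e^{-z^2/4}$. The Dirichlet heat kernel of $(0,r)$ at time $1$ is
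$$\begin{aligned}K(r,x,y)&=\sum_{m\in\mathbb Z}\big[g(y-x+2mr)-g(y+x+2mr)\big]\\&=\frac2r\sum_{m\ge1}e^{-m^2\pi^2/r^2}\sin\frac{m\pi x}r\,\sin\frac{m\pi y}r.\end{aligned}$$
It is the density in $\eta$ of the endpoint on the event $\{\min>\alpha,\ \max<\beta\}$. So, as in Feller's classical computation [Fe], $\rho_1$ is given on $\{0<x,y<r\}$ by
$$\psi=-\partial_\alpha\partial_\beta K=(\partial_r+\partial_x+\partial_y)\,\partial_rK.$$
Explicitly,
$$\psi=\sum_{m\in\mathbb Z}\big[4m^2g''(y-x+2mr)-4m(m+1)\,g''(y+x+2mr)\big].\tag{15}$$

We claim that
$$|\psi|+|\partial_x\psi|\le Ce^{-r^2/8}\qquad(0<x,y<r).\tag{16}$$
For $r\ge1$ use (15). Every term with a nonzero coefficient has $m\ne0$ and an argument of modulus at least $|m|r$. Since $|g''(z)|+|g'''(z)|\le Ce^{-z^2/8}$, (16) follows.

For $r\le1$ differentiate the sine series. All derivatives of $K$ of order at most three are bounded by $C\sum_{m\ge1}m^6r^{-10}e^{-m^2\pi^2/r^2}$, which is bounded for $0<r\le1$. This proves (16).

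Translation by $h\mathbf e$ fixes $r$ and $y$, and shifts $x$ by an amount of modulus $|h|$. By (16), the function $x\mapsto\psi(r,x,y)\mathbf 1_{(0,r)}(x)$ has total variation at most $C(2+r)e^{-r^2/8}$, including its two jumps. Hence the integral in the lemma is at most
$$C|h|\int_0^\infty(1+r)\,r\,(2+r)\,e^{-r^2/8}\,dr.\qquad∎$$

*Proof of Theorem 2.* Let $f$ be a bounded Borel function on $\mathbb T\times W_i$. Define
$$T_Vf(\theta,w)=(A_Hf)(\theta+\eta,w),$$
where $H$ is the set of $\ell\le i$ such that $Z_\ell$ meets $[\theta+\alpha,\theta+\beta]$ modulo $2\pi$.

By (5), $P_tf=\int T_Vf\,\rho_t(V)\,dV$. Also $T_Vf(\theta+h,w)=T_{V+h\mathbf e}f(\theta,w)$. Therefore
$$P_tf(\theta+h,w)-P_tf(\theta,w)=\int T_Vf(\theta,w)\,\big[\rho_t(V-h\mathbf e)-\rho_t(V)\big]\,dV.\tag{17}$$

(a) For each $\theta$, the operator $A_H$ is a contraction of $L^p(W_i)$. Hence $\|T_Vf\|_p\le\|f\|_p$. Apply Minkowski's inequality and Lemma 8 to (17), divide by $|h|$, and let $h\to0$. This gives
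$$\|\partial P_tf\|_p\le\kappa\,t^{-1/2}\|f\|_p.$$

A general $f\in L^2\cap L^p$ is an $L^2$-limit of bounded finite-level functions whose $L^p$ norms are at most $\|f\|_p$: truncate $f$ and apply $E_i$. The operator $\partial P_t$ is bounded on $L^2$ by the spectral theorem. Passing to an almost everywhere convergent subsequence and using Fatou's lemma proves (a).

(b) Freezing the labels with index greater than $i$ defines a $1$-Lipschitz map $F_i\to F$. Averaging over these labels shows that $E_if$ has Hölder seminorm at most $[f]_\gamma$ on $(F_i,d_i)$. By Lemma 4, it suffices to treat $f$ on $F_i$.

The bracket in (17) has integral zero, so we may replace $T_Vf(\theta,w)$ there by $T_Vf(\theta,w)-f(\theta,w)$.

Where the bracket is nonzero, $[\alpha,\beta]$ contains $\eta$ and at least one of $0$ and $h$. The value $T_Vf(\theta,w)$ is an average of $f$ over points $(\theta+\eta,w')$ with $w'_\ell=w_\ell$ for $\ell\notin H$.

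Each such point is within distance $3r+|h|$ of $(\theta,w)$. To reach it, first move to $\theta+\alpha$. Then sweep to $\theta+\beta$, changing each label $\ell\in H$ at a point of $Z_\ell$. Finally return to $\theta+\eta$. So for $|h|\le\sqrt t$,
$$|T_Vf(\theta,w)-f(\theta,w)|\le(3r+|h|)^\gamma[f]_\gamma\le3t^{\gamma/2}\Big(1+\frac r{\sqrt t}\Big)[f]_\gamma.$$
Lemma 8 now gives $|\partial P_tf|\le3\kappa\,t^{-(1-\gamma)/2}[f]_\gamma$. ∎

**Remark 9 (Laakso spaces).** Laakso's spaces are built over an interval, say $[0,\pi]$, in place of $\mathbb T$. Theorem 2 holds for such spaces too, with their path metric. To see this, apply it to the sets $Z_\ell\cup(-Z_\ell)\subset\mathbb T$ and to functions even in $\theta$. On even functions the semigroup is that of the space over $[0,\pi]$. Both the folding map and the inclusion between the two spaces are $1$-Lipschitz.

## 5. Proof of Theorem 3

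We use three classical theorems. Here $[\omega]=\sup_I(|I|^{-1}\int_I\omega)(|I|^{-1}\int_I\omega^{-1})$ is the $A_2$ constant of a weight, the supremum being over intervals or arcs.

* **Burkholder [Bu].** For a finite martingale difference sequence $(\xi_\ell)$ and $1<p<\infty$, the norms $\|\sum\xi_\ell\|_p$ and $\|(\sum\xi_\ell^2)^{1/2}\|_p$ are comparable, with constants depending only on $p$.
* **Hunt–Muckenhoupt–Wheeden [HMW].** The conjugate function operator on a circle is bounded on $L^2(\omega)$, with norm at most a nondecreasing function of $[\omega]$. By scaling, this function does not depend on the length of the circle.
* **Rubio de Francia extrapolation** (see [CMP]). Let $\varphi$ be nondecreasing. Suppose $\int u^2\omega\le\varphi([\omega])\int v^2\omega$ for all $A_2$ weights $\omega$ on $\mathbb R$. Then $\|u\|_p\le C(p,\varphi)\|v\|_p$ for $1<p<\infty$.

Let $\mathcal R=\partial(-\Delta)^{-1/2}$, defined to be zero on constants. It is an isometry on the mean-zero subspace of $L^2$. By (4),
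$$\mathcal R=\sum_{\ell\ge0}\mathcal R_\ell D_\ell,$$
where each $\mathcal R_\ell$ acts only in $\theta$.

Up to sign, $\mathcal R_0$ is the conjugate function operator on $\mathbb T$. For $\ell\ge1$, the operator $\mathcal R_\ell$ acts separately on each component of $\mathbb T\setminus Z_\ell$. Identifying a component with $(0,L_\ell)$, it maps $\sin(mJ_\ell\theta)$ to $\cos(mJ_\ell\theta)$ for $m\ge1$. So up to sign it is the conjugate function of the odd $2L_\ell$-periodic extension.

Identify $\mathbb T$ with $[0,2\pi)$ and extend functions by zero to $\mathbb R$. Let $\omega$ be an $A_2$ weight on $\mathbb R$. Restrict it to one component and extend it evenly to the circle of length $2L_\ell$. Any arc of this circle folds, at most two-to-one, onto an interval that is no longer than the arc. So the extended weight has $A_2$ constant at most $4[\omega]$.

Apply [HMW] and sum over the components and over $\ell$. For any finite family $(g_\ell)$ this gives
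$$\int\sum_{\ell\ge1}|\mathcal R_\ell g_\ell|^2\,\omega\le\varphi([\omega])\int\sum_{\ell\ge1}|g_\ell|^2\,\omega,$$
with a universal nondecreasing function $\varphi$. By extrapolation,
$$\Big\|\Big(\sum_{\ell\ge1}|\mathcal R_\ell g_\ell|^2\Big)^{1/2}\Big\|_{L^p(\mathbb T)}\le C_p\Big\|\Big(\sum_{\ell\ge1}|g_\ell|^2\Big)^{1/2}\Big\|_{L^p(\mathbb T)}.\tag{18}$$

Now let $g\in L^2(F)\cap L^p(F)$. For almost every $\theta$, both $(D_\ell g)_\ell$ and $(\mathcal R_\ell D_\ell g)_\ell=(D_\ell\mathcal R_\ell g)_\ell$ are martingale difference sequences on $W$. Apply Burkholder's inequality in $w$, then (18) for each fixed $w$, and then Burkholder's inequality again:
$$\Big\|\sum_{\ell=1}^i\mathcal R_\ell D_\ell g\Big\|_p\lesssim_p\Big\|\Big(\sum_{\ell=1}^i|\mathcal R_\ell D_\ell g|^2\Big)^{1/2}\Big\|_p\lesssim_p\Big\|\Big(\sum_{\ell=1}^i|D_\ell g|^2\Big)^{1/2}\Big\|_p\lesssim_p\|g\|_p.$$
The term $\ell=0$ is bounded by M. Riesz's theorem. Since $\mathcal RE_ig\to\mathcal Rg$ in $L^2$, Fatou's lemma along a subsequence gives $\|\mathcal Rg\|_p\le C_p\|g\|_p$.

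Taking $g=(-\Delta)^{1/2}f$ proves the upper bound in Theorem 3; there is nothing to prove if $g\notin L^p$.

For the lower bound, this $g$ has mean zero. So for every bounded $v$, with $p'=p/(p-1)$,
$$|\langle g,v\rangle|=|\langle\mathcal Rg,\mathcal Rv\rangle|\le C_{p'}\|\partial f\|_p\,\|v\|_{p'}.$$
Taking the supremum over $\|v\|_{p'}\le1$ completes the proof. ∎
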